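# A classification of smooth embeddings of all closed connected 4-manifolds in 7-space

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every closed connected smooth 4-manifold $N$ we determine the set $E^7(N)$ of isotopy classes of smooth embeddings $N\to\mathbb R^7$, together with the action of the knot group $E^7(S^4)\cong\mathbb Z_{12}$. Earlier classifications required $N$ to be orientable with torsion free $H_1(N)$, and in general left an indeterminacy in the action of knots. The answer is given by a quadratic functor of the third homotopy group of the complement, and this group is computed from the cohomology of $N$.

**Corollary.** *(a) If $N$ is orientable and its signature is square-free, then $E^7(N)$ is in bijection with the product of Whitehead's group $\Gamma(H_1(N))$ and the set of spin$^c$ structures with $c_1^2=\sigma(N)$.*

*(b) Suppose that $N$ embeds into $\mathbb R^7$. Knots act freely on $E^7(N)$ if and only if $N$ is an orientable rational homology sphere.*

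## 1. Introduction

**The Knotting Problem for 4-manifolds in 7-space.**

Manifolds, embeddings and isotopies are smooth, and $N$ is a closed connected 4-manifold. By general position, embeddings into $\mathbb R^7$ and into $S^7$ have the same set $E^7(N)$ of isotopy classes. Haefliger's group $E^7(S^4)\cong\mathbb Z_{12}$ [Ha66] acts on this set by embedded connected sum. The following was known.

- Boéchat and Haefliger [BH70] introduced an invariant $\varkappa$ for orientable $N$, found its values, and classified embeddings modulo knots for $H_1(N)=0$. The existence problem was settled for all $N$ by Fang [Fa94].
- Skopenkov [Sk10] proved that $\varkappa$ is a complete invariant if $H_1(N)=0$ and the signature $\sigma(N)$ is square-free.
- Crowley and Skopenkov [CS11] found $E^7(N)$ whenever $H_1(N)=0$.
- For orientable $N$ with torsion free $H_1(N)$, the same authors classified embeddings modulo knots [CS21] and described the action of knots up to an indeterminacy [CS22]. Their classification is complete if $H_2(N)=0$, or if neither 64 nor 9 divides $\sigma(N)$.

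We remove the indeterminacy, the restriction on torsion, and the orientability assumption. Disconnected manifolds are not considered.

**Main results.**

Coefficients are $\mathbb Z$ unless indicated. A cohomology class of top degree is identified with its value on the fundamental class. If $N$ is orientable, orient it and put $A=R=\mathbb Z$. Otherwise put $A=\mathbb Z_2$ and $R=\mathbb Z_4$. A tilde denotes coefficients twisted by $w_1=w_1(N)$. In both cases there is an exact sequence
$$0\to A\xrightarrow{2}\widetilde R\xrightarrow{\rho}\mathbb Z_2\to0 .$$
Put
$$H=H_1(N;\widetilde{\mathbb Z}),\qquad H^1=H^1(N;A),\qquad T=\ker\big(2:H^2(N;A)\to H^2(N;\widetilde R)\big).$$
Let $U$ be the set of all $u\in H^2(N;\widetilde R)$ such that $\rho u=\overline w_2(N)$ and, for orientable $N$, $u^2=\sigma(N)$. For orientable $N$ the set $T\times U$ is in bijection with the set of spin$^c$ structures with $c_1^2=\sigma(N)$.

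*Definition of $\pi_u$ and $\phi$.* Represent $u\in U$ by a cocycle $q:C_2(N;\widetilde{\mathbb Z})\to R$. Let $Z_1$ be the group of 1-cycles with coefficients $\widetilde{\mathbb Z}$. Set
$$\pi_u=(Z_1\oplus R)\,/\,\{(\partial c,q(c))\},\qquad \phi=(0,1).$$
So there is an exact sequence
$$H_2(N;\widetilde{\mathbb Z})\xrightarrow{u}R\xrightarrow{\phi}\pi_u\to H\to0 .$$
Let $d$ be the order of $\phi$, with $d=0$ if the order is infinite. For orientable $N$ this is the divisibility of $u$ modulo torsion. Classes $y\in H^1$ are evaluated on $\pi_u$ through $H$.

*Definition of $G_u$.* For an abelian group $\pi$ let $P(\pi)$ be the abelian group with generators $[a]$, $a\in\pi$, subject to the requirement that
$$a\cdot b:=[a+b]-[a]-[b]$$
be biadditive. Its quotient by the relations $[a]=[-a]$ is Whitehead's group $\Gamma(\pi)$. Set
$$\eta=[-\phi],\qquad G_u=P(\pi_u)\,/\,\big(12\eta=0,\ \ [a]=[\phi-a]\text{ for all }a\big).$$

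*Definition of the action of $H^1$ on $G_u$.* Put $y_*[a]=[a+2y(a)\phi]$. For orientable $N$ the action is
$$y*g=y_*g .$$
For non-orientable $N$ choose a basis $y_1=w_1,y_2,\dots$ of $H^1$. Let $\lambda_0$ be the bilinear form with $\lambda_0(y_i,y_j)=y_i^2y_j^2$ for $i<j$ and $\lambda_0(y_i,y_j)=0$ for $i\ge j$. Take $a_y\in\pi_u$ such that $y'(a_y)=\lambda_0(y,y')+y^3y'$ for all $y'\in H^1$, and set
$$y*g=y_*g+2\phi\cdot a_y+y(a_y)\eta .$$
The proof in §4 shows that this is a well-defined action.

**The Classification Theorem 1.1.** *For every closed connected 4-manifold $N$ there is a bijection*
$$E^7(N)\longrightarrow T\times\bigsqcup_{u\in U}G_u/H^1 .$$
*The index $u$ assigned to an embedding $f$ is its Boéchat–Haefliger invariant $\varkappa(f)$. There is a generator $k$ of $E^7(S^4)$ such that $f\mapsto f\#k$ corresponds to $g\mapsto g+\eta$.*

The invariant $\varkappa$ is defined for all $N$ in §2. The bijection depends on a choice of base embeddings, as do the relative invariants of [CS11, CS21, CS22].

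Our first consequence frees the main theorem of [Sk10] from the hypothesis $H_1(N)=0$.

**The Triviality Theorem 1.2.** *Suppose that either $N$ is orientable and $\sigma(N)$ is square-free, or $N$ is non-orientable and some class in $H^2(N)$ has non-zero square. Then knots act trivially, and $E^7(N)$ is in bijection with $T\times U\times\Gamma(H)$.*

**The Effectiveness Theorem 1.3.** *Suppose that $E^7(N)\ne\emptyset$. The action of knots is free if and only if $N$ is an orientable rational homology sphere. If $N$ is non-orientable, then $2k$ acts trivially.*

The next statement completes the classification of [CS22].

**Corollary 1.4.** *Let $N$ be orientable with $H_1(N)\cong\mathbb Z^r$. Take $u\in U$ and put $m=\gcd\big(12,d,\binom d2\big)$. Then $\varkappa^{-1}(u)$ is the set of triples $(l,b,n)$, where $l$ is a symmetric integer $r\times r$ matrix, $b\in\mathbb Z_d^r$ and $n\in\mathbb Z_m$, modulo*
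$$(l,b,n)\sim\Big(l,\ \ b+2ly,\ \ n+2b^ty+2y^tly-\sum_i l_{ii}y_i\Big),\qquad y\in\mathbb Z^r .$$
*The knot $k$ adds 1 to $n$.*

For $r=0$ and for $N=S^1\times S^3$ this agrees with [CS11] and [CS22, Theorem 1.1].

**Examples 1.5.** (a) An orientable rational homology 4-sphere with $H_1\cong\mathbb Z_2$ has 96 isotopy classes of embeddings into $\mathbb R^7$ if it is spin, and 192 if it is not.

(b) The non-orientable $S^3$-bundle over $S^1$ has two isotopy classes, and they differ by the knot $k$.

**Ideas of proof.**

As in [Sk10, CS11], we compare complements by a bordism and try to turn it into an $h$-cobordism, following Kreck [Kr99]. Spin bordism over $\mathbb CP^\infty$ and the numbers $z^4$, $pz^2$ below were applied to this problem in [CS11]. The group $\pi_3$ of the complement appears in the Primitivity Theorem of [Sk10]. The form $\lambda$ of §4 is a version of the Seifert form of [CS21].

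The new step is to record the attaching maps of the 4-handles of the bordism in the whole group $\pi_3\cong\pi_u$. The surgery obstruction then becomes one element of $P(\pi_u)$, and torsion needs no separate treatment (§3). In §4 we construct explicit bordisms that compute the effect of all the choices involved.

## 2. Preliminaries

A spin structure includes an orientation, and $p=p_1/2$ is the spin characteristic class. In a spin 8-manifold $px\equiv x^2\pmod 2$ for 4-dimensional classes $x$ relative to the boundary. Signs written $\pm$ depend only on orientation conventions.

**Pontryagin squares and bordism groups.**

For a finitely generated abelian group $\pi$ let $\mathfrak P:H^{2n}(\,\cdot\,;\pi)\to H^{4n}(\,\cdot\,;\Gamma(\pi))$ be the Pontryagin square [Wh50]. It is natural in the pair of spaces and in $\pi$, and
$$\mathfrak P(x+x')=\mathfrak P(x)+\mathfrak P(x')+x\cdot x'.$$
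For $\pi=\mathbb Z$ it is the cup square, and for cyclic $\pi$ it reduces to the cup square. We have $\Gamma(A)=R$ and $\Gamma(\mathbb Z_4)=\mathbb Z_8$. On the coboundary of a 1-dimensional class $y$ with coefficients $A$, it is given by the Postnikov square:
$$\mathfrak P(\delta y)=\delta(2y^3).\tag{1}$$
For $A=\mathbb Z$ both sides vanish.

Let $K=K(A,2)$, regarded as a topological abelian group. A map to $K$ and its cohomology class get the same letter. We have $H_3(K)=0$, and $\mathfrak P:H_4(K)\to R$ is an isomorphism taking $[\mathbb CP^2]$ to 1.

**Bordism Lemma 2.1.** *(a) $\Omega_7^{Spin}(K)=0$. An element of $\Omega_6^{Spin}(K)$ is zero if and only if $z^3=0\in A$ and, for $A=\mathbb Z$, also $p_1z=0$.*

*(b) Let $z$ map a closed spin 8-manifold to $K$. If $A=\mathbb Z$, then 24 divides $z^4-pz^2$. If $A=\mathbb Z_2$, then $\mathfrak P(z)^2=p\,\mathfrak P(z)\in\mathbb Z_4$.*

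*(c) $\Omega_5^{Spin}(K(\mathbb Z,2))=0$. An element of $\Omega_5^{Pin^-}(K(\mathbb Z_2,2))$ is zero if $\mathfrak P(z)$ is the reduction of an integral class.*

This is proved in §5.

**Lattices.**

Let $\pi$ be finitely generated, and let $\gamma(a)\in\Gamma(\pi)$ be the image of $[a]$. The homomorphism
$$P(\pi)\to\Gamma(\pi)\oplus\pi,\qquad [a]\mapsto(\gamma(a),a),$$
is injective. Indeed, the kernel of $P(\pi)\to\pi$ is the image of $\mathrm{Sym}^2\pi$, so it suffices that $\mathrm{Sym}^2\pi\to\Gamma(\pi)$ be injective. The value of each of $\mathrm{Sym}^2,\Gamma,P$ on $\pi'\oplus\pi''$ is the sum of its values on the summands and of $\pi'\otimes\pi''$. This reduces the claim to cyclic groups. There it holds because $a\cdot a\mapsto2\gamma(a)$ and $\Gamma(\mathbb Z_n)\cong\mathbb Z_{n\gcd(n,2)}$.

We identify $P(\pi)$ with its image. Then
$$(m\gamma(a),m'a)=\tfrac{m+m'}2[a]+\tfrac{m-m'}2[-a]\qquad\text{for } m\equiv m'\pmod2.\tag{2}$$
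In $P(\pi_u)$ put
$$r(x)=[x]-[\phi-x]+[\phi]=(\phi\cdot x,\,2x).$$
This is additive in $x$, and $G_u$ is the quotient of $P(\pi_u)$ by $r(\pi_u)$, $[\phi]$ and $12\eta$. In $G_u$ we have
$$\phi\cdot\phi=\eta,\qquad[n\phi]=\tbinom n2\eta,\qquad\text{hence}\qquad d\eta=\tbinom d2\eta=0.\tag{3}$$
In particular, $2\eta=0$ for non-orientable $N$.

A *lattice over $\pi$* consists of a finitely generated free abelian group $V$ with a unimodular symmetric form $\cap$, a homomorphism $p:V\to\mathbb Z$ with $p(x)\equiv x\cap x\pmod2$, and a homomorphism $\alpha:V\to\pi$. Take dual bases $e_i,e^i$ of $V$, write $a_i=\alpha(e_i)$, and put
$$J(V)=\Big(\sum_i(e^i\cap e^i)\gamma(a_i)+\sum_{i<j}(e^i\cap e^j)\,a_i\cdot a_j,\ \ \sum_ip(e^i)a_i\Big).$$
This is the $\alpha$-image of the element of $\Gamma(V)\oplus V$ given by the inverse form and the vector dual to $p$. So it does not depend on the basis. By (2) it lies in $P(\pi)$.

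A lattice is *null* if $p$ and $\alpha$ vanish on some subgroup $L=L^\perp$. It is *trivial* if it is the sum of a null lattice and a lattice with $\alpha=0$. Let $-V$ be $V$ with the opposite form. The antidiagonal shows that $V\oplus-V$ is null.

**Witt Lemma 2.2.** *Every element of $P(\pi)$ is a value of $J$. If $J(V)=0$, then $V\oplus V'$ is trivial for some trivial $V'$.*

Witt groups of this kind are computed in general by Crowley and Nagy [CN24]. We include a direct argument.

*Proof.* Lattices modulo stabilization by trivial ones form a group $\mathcal W(\pi)$, natural in $\pi$. A basis extending a basis of $L$ shows that $J$ vanishes on null lattices. So $J$ is a homomorphism $\mathcal W(\pi)\to P(\pi)$. It is onto, since the rank one lattice $\langle a\rangle$ with $e\cap e=p(e)=1$ and $\alpha(e)=a$ goes to $[a]$.

Let $\pi$ be free and $J(V)=0$. Add to $V$ a copy of $-V$ with $\alpha$ replaced by zero. The sum has signature zero, and the vectors dual to $p$ and to the components of $\alpha$ span an isotropic subspace. Extend it to a rational Lagrangian subspace and intersect with the lattice. This shows that the sum is null. So $J$ is an isomorphism for free $\pi$.

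By naturality the classes $\langle a\rangle$ therefore satisfy the relations of $P(\pi)$ for any $\pi$. They also generate $\mathcal W(\pi)$, because each lattice $V$ comes from a lattice over the free group $V$. Thus $[a]\mapsto\langle a\rangle$ is inverse to $J$. ∎

**Normal structures and the Boéchat–Haefliger invariant.**

Let $\nu$ be a Euclidean 3-plane bundle over $N$, with disk bundle $D$ and sphere bundle $\nu:S\to N$. Write $\nu_!$ for integration along the fibre and $\nu^!$ for the preimage map in homology. We often omit $\nu^*$.

A *normal structure* consists of such a bundle, a spin structure on $D$, and a class $z\in H^2(S;A)$ with $\nu_!z=1$. It is *admissible* if $(S,z)$ is zero in $\Omega_6^{Spin}(K)$. Put
$$\varkappa=\nu_!\mathfrak P(z)\in H^2(N;\widetilde R).$$
An embedding $f:N\to S^7$ has an admissible normal structure: the spin structure comes from $S^7$, and $z$ comes from the class on the complement that is Alexander dual to $[N]$. This defines $\varkappa(f)$. For orientable $N$ it is, up to sign conventions, Poincaré dual to the invariant of [BH70, Sk10].

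**Normal Structure Lemma 2.3.** *The invariant $\varkappa$ maps the set of isomorphism classes of admissible normal structures onto $U$. Every preimage is in bijection with $T$.*

*Proof.* Bundles $\nu$ with a spin structure on $TN\oplus\nu$ are classified by sections of a bundle with fibre $BSpin_3$. This fibre is 3-connected, and its $\pi_4=\mathbb Z$ is untwisted, being detected by $p_1$. So these pairs form a torsor over $H^4(N)\cong A$. The generator acts by fibre sum of $S$ with the twistor bundle $\mathbb CP^3\to S^4$.

All the pairs agree outside a 4-ball, and their automorphisms are homotopic to the identity over the 2-skeleton. Hence the set $Z$ of classes $z$ with $\nu_!z=1$ and the map $\varkappa$ on $Z$ are the same for all pairs, and automorphisms act trivially on $Z$.

The Euler class of $\nu$ in $H^3(N;A)$ is the Bockstein of $w_2(\nu)=\overline w_2(N)$ for the sequence $A\to\widetilde R\to\mathbb Z_2$. (For $A=\mathbb Z_2$ this is Wu's formula $w_3=Sq^1w_2+w_1w_2$.) So by the Gysin sequence $Z$ is non-empty exactly when $\overline w_2(N)$ lifts to $\widetilde R$, and then $Z$ is a torsor over $H^2(N;A)$.

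The coboundary of $z$ is the Thom class, so $\rho\varkappa=\nu_!Sq^2z=w_2(\nu)$. Also $\varkappa(z+x)=\varkappa(z)+2x$. Thus $\varkappa$ maps $Z$ onto the set of lifts of $\overline w_2(N)$, and its fibres are torsors over $T$.

Fibre sum with $\mathbb CP^3$ changes $z^3\in A$ by $\pm1$. So for each $z\in Z$ exactly one pair has $z^3=0$. By Lemma 2.1(a) this finishes the non-orientable case.

In the orientable case let $e$ be the vertical Euler class of $S$. Rationally $2z=e+\varkappa$ and $e^2=p_1(\nu)$, so $4z^3=p_1(\nu)+3\varkappa^2$. Hence $z^3=0$ gives $p_1(S)z=p_1(N)+p_1(\nu)=3(\sigma(N)-\varkappa^2)$. Apply Lemma 2.1(a) again. ∎

## 3. Classification of complements relative to the boundary

Fix an admissible normal structure with $\varkappa=u$, and a map $z:S\to K$ representing its class.

A *filling* is a compact 7-manifold $C$ with $\partial C=S$, together with an extension $z:C\to K$ called the *marking*, such that $D\cup C$ is a homotopy sphere whose spin structure extends that of $D$. By general position $C$ is simply-connected. By Alexander duality the marking is an isomorphism on $H_2$, so the pair $(K,C)$ is 3-connected.

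Fillings $C_0,C_1$ are *equivalent* if for some homotopy sphere $\Sigma$ there is a diffeomorphism $C_0\#\Sigma\to C_1$ which is the identity on $S$ and respects the markings up to homotopy relative to $S$. Let $\mathcal F$ be the set of equivalence classes.

**Existence Lemma 3.1.** $\mathcal F\neq\emptyset$.

*Proof.* Take a spin null-bordism $(C',z)$ of $(S,z)$. By surgery make $C'$ simply-connected and $z:H_2(C')\to A$ bijective. Then $M=D\cup C'$ is simply-connected, and $A\cong H_3(M,C')\to H_2(C')$ is bijective. So $M$ is 2-connected, and every 3-cycle in $M$ has intersection number $0\in A$ with $N$.

Since $\Omega_7^{Spin}=0$, there is a 3-connected bordism from $M$ to $S^7$. Its homology relative to $M$ is free and concentrated in degree 4. By Smale's theorem it is the trace of surgery on a link of 3-spheres.

The Whitney trick moves this link off $N$, because $M$ is simply-connected and both codimensions are at least 3. (For non-orientable $N$, join two intersection points by an arc in $N$ along which their signs are opposite.) Now perform the surgery in $C'$. The map $z$ extends over the trace because $\pi_3(K)=0$. ∎

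Put
$$\pi=\ker\big(H_4(K,S)\to H_3(S)\to H_3(N)\big),$$
and let $\phi\in\pi$ be the image of $[\mathbb CP^2]\in H_4(K)$.

**Complement Lemma 3.2.** *(a) $(\pi,\phi)\cong(\pi_u,\phi)$. If $x\in\pi$ projects to $h\in H$, then $\partial x=\pm\nu^!h\in H_3(S)$.*

*(b) For every filling, the map $\pi\to H_4(K,C)\cong\pi_4(K,C)\cong\pi_3(C)$ is an isomorphism.*

*Proof.* For a free chain complex $F$ and a cocycle $q:F_4\to R$ put $\Pi(F)=(Z_3(F)\oplus R)/\{(\partial c,q(c))\}$. There is an exact sequence
$$H_4(F)\to R\to\Pi(F)\to H_3(F)\to0 .$$
Up to isomorphism it depends only on the homotopy type of $F$ and the class of $q$. If $q$ represents $\mathfrak P(z)$ for a map $z:Y\to K$, then $\Pi(C_*Y)\cong H_4(K,Y)$ by the five lemma.

Take $F=\ker(C_*S\to C_*N)$, with singular chains. By the Thom isomorphism $F\simeq C_{*-2}(N;\widetilde{\mathbb Z})$, and $\mathfrak P(z)$ corresponds to $u$. So $\Pi(F)\cong\pi_u$.

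By the Mayer–Vietoris sequence of $D\cup C$, the map $H_i(F)\to H_i(C)$ is bijective for $i=3,4$. Hence the composition $\Pi(F)\to H_4(K,S)\to H_4(K,C)$ is bijective. The image of the first map is $\pi$, since it contains $\phi$ and projects onto $\ker(H_3S\to H_3N)$. ∎

**The invariant of a bordism.**

A *bordism* from $C_0$ to $C_1$ is a compact spin 8-manifold $W$ with $\partial W=-C_0\cup S\times I\cup C_1$, together with a map $z:W\to K$ that extends the markings and is constant in the $I$-direction on $S\times I$. Put
$$X=W\cup D\times I,\qquad\Sigma_i=D\cup C_i .$$
Let $\iota\in H^4(K,C_0;\pi)=\operatorname{Hom}(\pi,\pi)$ be the identity. Define
$$\alpha=z^*\iota\in H^4(W,C_0;\pi)\cong H^4(X,\Sigma_0;\pi)\cong H^4(X,\partial X;\pi),$$
$$J(W)=\big(\mathfrak P(\alpha),\ p\,\alpha\big)\in\Gamma(\pi)\oplus\pi .$$
These are characteristic numbers, so $J(W)$ is invariant under bordism of $(W,z)$ relative to the boundary. On a closed component $Q$ we have $\alpha=\mathfrak P(z)\phi$. Let $\Lambda$ be the group of values $J(Q)$ for closed spin manifolds $Q\to K$.

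If $H_3(X)=0$, then $V=H_4(X)$ with $p$ and $\alpha$ is a lattice, and $J(W)=J(V)$. In this case $\alpha:V\to\pi$ is the composition
$$H_4(X)\to H_4(X,D\times I)\cong H_4(W,S\times I)\to H_4(K,S),\tag{4}$$
which lands in $\pi$ by the exact sequence of $(X,D\times I)$. Observe that (4) does not involve $C_0$.

**The Torsor Theorem 3.3.** *All values $J(W)$ lie in $P(\pi)$. There is a free transitive action of $P(\pi)/\Lambda$ on $\mathcal F$ such that $C_1=C_0+J(W)$ for every bordism $W$ from $C_0$ to $C_1$. Moreover,*
$$\Lambda+\mathbb Z[\phi]=12\mathbb Z\eta+\mathbb Z[\phi].$$

*Proof.* Any two fillings are joined by a bordism, by Lemma 2.1(a). Surgery below the middle dimension makes $z:W\to K$ 4-connected. Then $X$ is 3-connected. Call a bordism with 3-connected $X$ *elementary*. In particular, $J(W)\in P(\pi)$.

If $W,W'$ have the same ends, then $J(W)-J(W')=J(W\cup-W')\in\Lambda$. So $J$ defines a difference $\Delta(C_0,C_1)\in P(\pi)/\Lambda$. By (4) it is additive under composition of bordisms. It vanishes for equivalent fillings: take the boundary sum of $C_0\times I$ and a 3-connected manifold bounded by $\Sigma$, for which $\alpha=0$.

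*Every lattice is realized by an elementary bordism starting at a given $C_0$.* Take a basis $e_i$ and represent $\alpha(e_i)\in\pi_3(C_0)$ by disjoint embedded spheres. By tubing them to meridians of one another, arrange that their linking numbers in $\Sigma_0$ give the required $e_i\cap e_j$ for $i\ne j$. This keeps their homotopy classes in $C_0$.

The normal bundles are trivial. Changing a framing by an element of $\pi_3(SO_4)$ changes $(e_i\cap e_i,p(e_i))$ by an arbitrary pair of integers of equal parity. So 4-handles attached with suitable framings give the required lattice. The map $z$ extends over the handles. By unimodularity the new end of $X$ is a homotopy sphere.

*An elementary bordism with trivial lattice has equivalent ends.* Let $V_0$ be the summand with $\alpha=0$. Attaching handles to $D^8$ as above gives a 3-connected manifold with lattice $-V_0$, bounded by a homotopy sphere. After a boundary sum with it along $C_1$, we may assume that $V$ is null, with Lagrangian $L$.

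We have $V\cong H_4(W,C_0)\cong\pi_4(W,C_0)$, and $\alpha$ is the boundary map to $\pi_3(C_0)$. So a basis of $L$ comes from $\pi_4(W)$. The manifold $W$ is simply-connected and $L\cap L=0$. Hence by the Whitney trick this basis is represented by disjoint embedded spheres in $W$. Their normal bundles have zero Euler class and zero $p$, so they are trivial.

Do surgery on these spheres. The map $z$ survives because $\pi_4(K)=0$. The new $X$ is 4-connected [Mi61], so the new $W$ is an $h$-cobordism relative to $S\times I$. The $h$-cobordism theorem gives a diffeomorphism of the ends, and $z$ gives a homotopy of the markings.

By the first assertion and Lemma 2.2, $\Delta(C_0,\cdot)$ takes all values. Suppose that $\Delta(C_0,C_1)=0$. After adding a closed manifold and doing surgery, we get an elementary bordism whose lattice has $J(V)=0$. Take $V'$ from Lemma 2.2 and realize it by a bordism from $C_1$ to some $C_2$. By the second assertion both $C_0$ and $C_1$ are equivalent to $C_2$. This proves the statement about the action.

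Finally, $J(Q)=(m\gamma(\phi),m'\phi)$, where the integers $m,m'$ represent $\mathfrak P(\mathfrak P(z))$ and $p\,\mathfrak P(z)$. By (2) and Lemma 2.1(b) this lies in $12\mathbb Z\eta+\mathbb Z[\phi]$; for $A=\mathbb Z_2$ it equals $m[\phi]$. For $Q=(S^2)^4$, with $z$ the sum of the four generators, we get $12[\phi]+12\eta$. ∎

## 4. Proof of the Classification Theorem

Each class in $\mathcal F$ has a representative with $D\cup C\cong S^7$, and so gives an embedding. Its isotopy class is well defined, because an orientation-preserving diffeomorphism of $S^7$ is isotopic to the identity on a ball containing $N$; compare [Sk10, Lemma 1.3].

Every embedding with our normal structure arises in this way. By isotopy extension and uniqueness of tubular neighborhoods, two fillings give isotopic embeddings exactly when, up to equivalence, they differ by

- regluing $C$ by an automorphism of $\nu$ that preserves the spin structure on $D$, and
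- a change of marking.

**Regluing.**

**Regluing Lemma 4.1.** *The group of homotopy classes of these automorphisms has generators $g_0,g_1,\dots$ with the following property. For suitable markings, regluing by $g_0$ adds $[\phi]$ to every filling, and regluing by $g_i$, $i>0$, adds $r(x_i)$. The $x_i$ together with $\phi$ generate $\pi$.*

The effect of $g_0$ was computed for $H_1(N)=0$ in [CS11] by means of $SU_3/S^1$, which is the principal orbit of the action used below.

*Proof.* The automorphisms in question are those that lift to sections of the bundle of groups $Spin(\nu)$, with fibre $S^3$. The primary obstruction to a null-homotopy of such a section is a homomorphism to $H^3(N)\cong H$. Its kernel is generated by the automorphism $g_0$ given on a 4-ball by the generator of $\pi_4(SO_3)$.

The group $H$ is generated by circles $c_i$ with neighborhoods $O\cong S^1\times D^3$. Trivialize $\nu|_O$ so that the spin structure is the bounding one in the $S^1$-direction. Let $g_i$ be given on each disk $*\times D^3$ by a generator of $\pi_3(SO_3)$, and by the identity outside $O$. Its primary obstruction is $\pm[c_i]$. So we have a set of generators.

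*The automorphism $g_0$.* The group $SU_3$ acts on $\mathbb HP^2$ with cohomogeneity one and singular orbits $\mathbb CP^2$ and $S^5=SU_3/SU_2$ [AB03, §4]. So $\mathbb HP^2-S^5\simeq\mathbb CP^2$. The normal bundle of $S^5$ is $SU_3\times_{SU_2}\mathbb R^3$. Since $\pi_4(SU_3)=0$, its clutching function generates $\pi_4(SO_3)$. Therefore the connected sum of pairs
$$\big((D\cup C)\times I,\ N\times I\big)\ \#\ (\mathbb HP^2,S^5)$$
gives a bordism from $C$ to its regluing by $g_0$. Its lattice is generated by $e=[\mathbb CP^2]$, with $e\cap e=p(e)=1$. The class $z$ restricts to a generator on $\mathbb CP^2$, so $\alpha(e)=\phi$. Thus $J=[\phi]$.

*The automorphisms $g_i$.* Write $S^4=B_-\cup B_+$ as the double of $D^3\times I$. Trivialize the twistor bundle $\mathbb CP^3\to S^4$ over $B_\pm$ so that its clutching function, a generator of $\pi_3(SO_3)$, is supported in $D^3\times1$. Form
$$W=C\times I\ \cup\ D^2\times\mathbb CP^3$$
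by identifying $S^1\times B_-\times S^2$ with $S|_O\times I$. In the boundary this piece is replaced by $S^1\times B_+\times S^2$. The spin structure and the map $z$ extend over $W$. After a homotopy of $z$ relative to $C\times 0$, we obtain a bordism from $C$ to its regluing by $g_i^{\pm1}$. Replace $g_i$ by its inverse if necessary.

Here $H_*(X,\Sigma_0)\cong H_*(D^2\times\mathbb CP^3,S^1\times S^2)$. So $H_3(X)=0$, and $H_4(X)$ has a basis formed by $e=[0\times\mathbb CP^2]$ and the class $f$ of the sphere
$$D^2\times b\times S^2\ \cup\ S^1\times b\times D^3,\qquad b\in B_+ .$$
The second part of this sphere lies in $D\times I$. As $b$ varies, these spheres fill a product neighborhood. Hence, with a suitable orientation of $f$,
$$e\cap e=f\cap f=0,\quad e\cap f=1,\quad p(e)=2,\quad p(f)=0,\quad\alpha(e)=\phi .$$
The element $x_i=\alpha(f)$ does not depend on $C$, and projects to $[c_i]$ or $-[c_i]$. So $J=(\phi\cdot x_i,2x_i)=r(x_i)$. ∎

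Put $\overline{\mathcal F}=\mathcal F/(r(\pi)+\mathbb Z[\phi])$. By Theorem 3.3 this is a torsor over $G_u$.

**Change of marking.**

The restriction $H^2(C;A)\to H^2(S;A)$ is injective, and $H^1(S;A)=H^1$. So all markings of $C$ have the form $z\pm\delta y$, where $y\in H^1$ and $\delta y\in H^2(C,S;A)$. Denote the resulting filling by $yC$. The sign is fixed in the next proof. This is an action of $H^1$ on $\mathcal F$.

We need a difference formula. Let $z:Y\to K$ and $v:(Y,Y_0)\to(K,0)$ be maps, and let $\iota\in H^4(K,Y_0;\pi)$ restrict to $\mathfrak P\phi$ on $K$. Then
$$(z+v)^*\iota-z^*\iota=\big(2zv+\mathfrak P(v)\big)\phi\ \in H^4(Y,Y_0;\pi).\tag{5}$$
Indeed, the left side is pulled back by $(z,v)$ from $H^4(K\times K,K\times0;\pi)$. This group injects into $H^4(K\times K;\pi)$, where (5) is the sum formula for $\mathfrak P$.

**Lemma 4.2.** $y(C+g)=yC+y_*g$ *for all $g\in P(\pi)$.*

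*Proof.* Let $W$ be an elementary bordism from $C$ to $C+g$. Replacing $z$ by $z\pm\delta y$, where $\delta y\in H^2(W,S\times I;A)$, gives a bordism from $yC$ to $y(C+g)$.

Apply (5) with $Y_0=S\times I$ and the image of $\iota$ in $H^4(K,S;\pi)$. By (1) and (4), the value $a=\alpha(x)$ changes by
$$\pm2\langle zy+y^3,\partial a\rangle\,\phi=\pm2y(a)\phi .$$
The last equality holds by Lemma 3.2(a), since $\nu_!(zy+y^3)=y$. Choose the sign in the definition of $yC$ so that this is $+2y(a)\phi$. ∎

In particular, $H^1$ acts on $\overline{\mathcal F}$. By Lemma 4.1, *the isotopy classes of embeddings with our normal structure form the set $\overline{\mathcal F}/H^1$.* It remains to compute
$$c(y):=yC-C\in G_u .$$

By Alexander duality there is a unique $t_y\in H^3(S;A)$ that extends over $C$ and satisfies $\nu_!t_y=y$. Define
$$\lambda(y,y')=zy\,t_{y'}\in A .$$
We have $t_yt_{y'}=0$, since this product extends over $C$. Also $(t_y-zy)(t_{y'}-zy')=0$, since both factors come from $N$. Expanding, we get
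$$\lambda(y,y')-\lambda(y',y)=\pm\,uyy'.\tag{6}$$

**Marking Lemma 4.3.** *(a) If $N$ is non-orientable and $2\phi=0$, then $c(y)=0$.*

*(b) In all other cases $c(y)=2\phi\cdot a+y(a)\eta$ for some $a\in\pi$ such that*
$$y'(a)=\pm\big(\lambda(y,y')+y^3y'\big)\quad\text{for all }y'\in H^1 .$$

The sign is independent of $y$ and $y'$. For orientable $N$ the term $y^3y'$ is zero.

*Proof of (a).* Consider the squaring map $K\to K'=K(\mathbb Z_2,4)$. Since $2\phi=0$, it induces an isomorphism $H_4(K,C)\to H_4(K',C)$. So $\iota$ comes from $H^4(K',C;\pi)$. Hence $J$ is defined, and is a bordism invariant, for bordisms mapped to $K'$.

The squares of the markings of $C$ and $yC$ are homotopic relative to $S$, because their difference class is $(\delta y)^2=0$. Thus $C\times I$ is a bordism over $K'$ from $C$ to $yC$. It has $J=0$, since $H^4(X;\pi)=0$.

So for any bordism $W$ from $C$ to $yC$, the value $J(W)$ is that of a closed spin manifold with a class $\zeta\in H^4(\,\cdot\,;\mathbb Z_2)$. This value is $(m\gamma(\phi),m'\phi)$, where $m$ and $m'$ represent $\mathfrak P(\zeta)$ and $p\zeta$. Since $m\equiv m'\pmod2$, it equals $m[\phi]$, which vanishes in $G_u$.

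*Proof of (b). Construction of a bordism.* Let $Y\subset N$ be a hypersurface dual to $y$. Let $\ell$ be its normal line bundle, trivialized if $A=\mathbb Z$. The 5-manifold $S_Y=S|_Y$ has a spin structure on $TS_Y\oplus\ell$.

If $A=\mathbb Z_2$, then $\phi$ has order 4. So $\mathfrak P(z)$ vanishes on $H_4(S)$, and hence is the reduction of an integral class. In both cases Lemma 2.1(c) gives a 6-manifold $M$ with $\partial M=S_Y$, over which $\ell$, the spin structure and $z$ extend. For $A=\mathbb Z$ the trivialization of $\ell$ extends too.

Let $B=B_-\cup B_+\to M$ be the fibrewise double of $D(\ell)\times I$. This is an $S^2$-bundle with spin total space. Identify $D(\ell)|_{S_Y}$ with a tubular neighborhood $O$ of $S_Y$ in $S$. Form
$$W=C\times I\ \cup\ B$$
by identifying $B_-|_{S_Y}$ with $O\times I$. In the boundary this piece is replaced by $B_+|_{S_Y}$, so $\partial W\cong\partial(C\times I)$. The composition $\partial B\to O\to K$ extends to a map on $B$ homotopic to $B\to M\to K$. With the resulting map $z$, the manifold $W$ is a bordism from $C$ to itself. Let $\alpha_0$ be its class. Its invariant $J$ lies in $\Lambda$.

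For $t\in I$ let $M_t\subset B_+$ be the zero section at height $t$. These sections are pairwise disjoint. Let $v\in H^2(W,C_0\cup S\times I;A)$ be dual to $M_1$. Its restriction to $C_1$ is $\pm\delta y$. So, with the appropriate coorientation, $(W,z+v)$ is a bordism from $C$ to $yC$.

*Its invariant.* Put $s=z+w_1(\ell)^2\in H^2(M;A)$, with the second summand omitted for $A=\mathbb Z$. For $i=0,1$ let
$$x_i\in H_4(X;A)\cong H_4(W,C_i;A)$$
correspond to $s\cap[M_i]$. Let $\xi$ be the class dual to $x_1$.

The class $v$ comes from the Thom class of $\ell\oplus\mathbb R$, which is the suspension of the Thom class of $\ell$. Hence (1) gives $2zv+\mathfrak P(v)=2\xi$. By (5) the class of $(W,z+v)$ is $\alpha_0+2\xi\phi$. So its invariant exceeds that of $(W,z)$ by
$$\big(2\phi\cdot a+4m\gamma(\phi),\ 2m'\phi\big).$$
Here $a\in\pi$ represents $\alpha_0(x_1)\in\pi\otimes A$, and the integers $m,m'$ represent $\mathfrak P(\xi)$ and $p\xi$. By (2),
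$$c(y)=2\phi\cdot a+(2m-m')\eta,\qquad m'\equiv x_1\cap x_1\pmod 2.\tag{7}$$

*Calculation of $a$.* Let $h\in H_1(N;A)$ be the intersection of $x_1$ with $N\times I$. The image of $x_1$ in $H_4(W,S\times I;A)$ has boundary $\pm\nu^!h$. The map $H_1(N;A)\to H_3(C_i;A)$ induced by $\nu^!$ is an isomorphism. Taking $i=0$, we see that $a$ projects to $\pm h$.

Taking $i=1$, we see that $\pm\nu^!h$ is homologous in $C_1$ to $s\cap[S_Y]$. This cycle is dual in $S$ to $zy+y^3$. Evaluating $t_{y'}$ gives the stated formula for $y'(a)$.

*Calculation of $m'$.* Work modulo 2. We have $x_0\cap x_1=0$, because $M_0$ and $M_1$ are disjoint. The family $M_t$ shows that $x_0+x_1$ is homologous, relative to $\partial X$, to $(s\cap[S_Y])\times I$. Since $\nu_!s=1$, this cycle is homologous in $D\times I$ to $Y\times I$. Therefore
$$x_1\cap x_1=x_1\cap[Y\times I]=y(h)=y(a).$$

So the coefficient of $\eta$ in (7) is congruent to $y(a)$ modulo 2. For non-orientable $N$ we are done, since $2\eta=0$. For orientable $N$, absorb the even difference by adding a multiple of $\phi$ to $a$, using $\phi\cdot\phi=\eta$. ∎

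**Proof of the Classification Theorem 1.1.**

By Lemma 2.3 it suffices to identify $\overline{\mathcal F}/H^1$ with $G_u/H^1$. A base point $C$ identifies $\overline{\mathcal F}$ with $G_u$, and the action becomes $g\mapsto y_*g+c(y)$. Replacing $C$ by $C-g$ subtracts $y_*g-g$ from $c(y)$. By (3),
$$y_*[x]-[x]=2n\,\phi\cdot x+n(2n-1)\eta,\qquad n=y(x).\tag{8}$$

*The orientable case.* Take a basis $y_i$ of $H^1$ and elements $x_i\in\pi$ with $y_j(x_i)=\delta_{ij}$. Let $a_i$ be given by Lemma 4.3(b) for $y_i$. Write
$$a_i=\sum_jl_{ij}x_j+b_i,\qquad\text{where all }y_j\text{ vanish on }b_i .$$
By (6) we have $l_{ij}\equiv l_{ji}\pmod d$. Put
$$g=\sum_il_{ii}[x_i]+\sum_{i<j}l_{ij}\,x_i\cdot x_j+\sum_ix_i\cdot b_i .$$
Using (8) and $d\phi=0$, we find $y_{i*}g-g=2\phi\cdot a_i+l_{ii}\eta=c(y_i)$ for every $i$. So $C-g$ is a fixed point of $H^1$. With this base point the action is the linear one of §1.

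*The non-orientable case.* Since $U\ne\emptyset$, we have $\overline w_3(N)=0$. Wu's formulas give
$$y^3w_1=y^4=\overline w_3(N)\,y=0,\qquad \overline w_2(N)\,yy'=y^2y'^2 .$$
The group $H/2H$ is the annihilator of $w_1$ in $H_1(N;\mathbb Z_2)$. So the element $a_y$ of §1 exists and is unique modulo $2\pi+\mathbb Z\phi$. Since $4\phi=0$ and $2\eta=0$, the expression $2\phi\cdot a_y+y(a_y)\eta$ is well defined.

If $2\phi=0$, this expression vanishes by (3), and Lemma 4.3(a) finishes the case.

Otherwise apply Lemma 4.3(b). Taking $y'=w_1$ gives $\lambda(y,w_1)=0$. Together with (6), this shows that $\lambda-\lambda_0$ is a symmetric form on $H^1/\langle w_1\rangle$. So it is a sum of forms $(y,y')\mapsto y(x)y'(x)$ with $x\in\pi$. By (8), moving the base point by $[x]$ replaces $a$ by $a+y(x)x$ in the formula for $c(y)$. After these moves $c(y)=2\phi\cdot a_y+y(a_y)\eta$, as required.

*The action of knots.* Take a ball meeting $N$ in a standard 4-disk. The class $-\phi$ is represented by a 3-sphere in the complement of this disk, since $\phi$ comes from $H_4(\mathbb CP^\infty,S^2)\cong\pi_3(S^2)$. So the surgery realizing the lattice $\langle-\phi\rangle$ can be done inside the ball, in the same way for every $N$. It adds $\eta$, and it replaces $f$ by $f\#k$ for a fixed knot $k$. For $N=S^4$ we have $G_0=\mathbb Z_{12}\eta$, so $k$ generates $E^7(S^4)$. ∎

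**Proofs of the consequences.**

*Proof of Theorem 1.2.* In the orientable case $d^2$ divides $u^2=\sigma(N)$, so $d=1$. In the non-orientable case $ux\equiv x^2\pmod2$ for $x\in H^2(N)\cong H_2(N;\widetilde{\mathbb Z})$, so again $d=1$. Thus $\phi=0$. Hence $\eta=0$, $G_u=\Gamma(H)$, and $H^1$ acts trivially. ∎

*Proof of Theorem 1.3.* For non-orientable $N$ we have $2\eta=0$. Let $N$ be orientable.

If $N$ is a rational homology sphere, then $H^1=0$ and $d=0$. Take $\chi:\pi_u\to\mathbb Q$ with $\chi(\phi)=1$. Then $[a]\mapsto\chi(a)(\chi(a)-1)/2$ defines a homomorphism $G_u\to\mathbb Q/12\mathbb Z$ taking $\eta$ to 1. So the action is free.

If $b_1(N)>0$, choose $x,y$ with $y(x)=1$. Then $y*(\phi\cdot x)=\phi\cdot x+2\eta$, so $2k$ has a fixed point.

If $b_2(N)>0$, it suffices by (3) to find $u\in U$ with $d$ not divisible by 4. If the intersection form is odd, then $d$ is always odd. If it is even, then it is indefinite, since definite intersection forms are diagonalizable [Do87]. So it contains a hyperbolic pair $e,f$, and 8 divides $\sigma(N)$. Also $w_2(N)$ is the reduction of a torsion class $\tau$. Then $u=2e+\frac{\sigma(N)}4f+\tau$ lies in $U$ and has $d=2$. ∎

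*Proof of Corollary 1.4.* Here $\pi_u=\mathbb Z_d\phi\oplus\bigoplus_i\mathbb Zx_i$. The group $P(\mathbb Z^r)$ has basis $[x_i]$, $[-x_i]$, $x_i\cdot x_j$ ($i<j$). The relations $r(x_i)=[x_i]-[-x_i]+\phi\cdot x_i=0$ eliminate $[-x_i]$. The quotient of $P(\mathbb Z_d)$ by $[\phi]$ and $12\eta$ is $\mathbb Z_m\eta$. So every element of $G_u$ is uniquely of the form
$$\sum_il_{ii}[x_i]+\sum_{i<j}l_{ij}\,x_i\cdot x_j+\sum_ib_i\,\phi\cdot x_i+n\eta .$$
The formula for the action follows from (8) and biadditivity. ∎

*Proof of Examples 1.5.* (a) Here $|T|=2$, $|U|=1$ and $H^1=0$. In the spin case $\pi_u=\mathbb Z\phi\oplus\mathbb Z_2$ and $G_u\cong\mathbb Z_{12}\oplus\mathbb Z_4$. Otherwise $\pi_u=\mathbb Z$ and $\phi=2$, and $[n]\mapsto n(n-2)$ gives $G_u\cong\mathbb Z_{96}$.

(b) Here $|T|=|U|=1$, $H=0$ and $\pi_u=\mathbb Z_4$. So $G_u=\mathbb Z_2\eta$, and $H^1$ acts trivially. ∎

## 5. Appendix to §2: proof of the Bordism Lemma

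*The case $A=\mathbb Z$.* We have $\widetilde\Omega^{Spin}_n(\mathbb CP^\infty)\cong\Omega^{Spin^c}_{n-2}$, which is $0,\mathbb Z^2,0$ for $n=5,6,7$ [St68]. The groups $\Omega_n^{Spin}$ vanish in these degrees. This gives (a) and (c). Part (b) holds because $(z^4-pz^2)/24=\langle\widehat A\,(e^z-1),[Q]\rangle$ is an integer.

*The case $A=\mathbb Z_2$.* The groups $ko_*(K)$ are computed in all degrees in [Da25]. We check directly the few facts needed.

Below degree 9 the ring $H^*(K;\mathbb Z_2)$ is polynomial on $a$, $b=Sq^1a$ and $c=Sq^2b$. We have $Sq^1c=b^2$ and $Sq^2c=0$. For $n=2,\dots,8$ the integral homology is [Ca55]
$$H_n(K)=\mathbb Z_2,\ 0,\ \mathbb Z_4,\ \mathbb Z_2,\ \mathbb Z_2,\ \mathbb Z_2,\ \mathbb Z_2\oplus\mathbb Z_8 .$$
The operation $Sq^2$ acts by
$$b\mapsto c,\quad a^2\mapsto b^2,\quad ab\mapsto a^2b+ac,\quad a^3\mapsto a^4+ab^2,\quad ac\mapsto a^2c+b^3 .$$
The last three values are non-zero on integral homology. For $a^4+ab^2$ use $\mathbb CP^4$; the other two have non-zero $Sq^1$.

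(a) Consider the Atiyah–Hirzebruch spectral sequence, with $\Omega_q^{Spin}=\mathbb Z,\mathbb Z_2,\mathbb Z_2,0,\mathbb Z,0,0,0$ for $q\le7$. The first differentials are given by the $k$-invariants of $ko$. From rows 0 and 1, $d_2$ is dual to $Sq^2$, after reduction modulo 2 in row 0 [Te93]. From row 2, $d_3$ is the dual of $Sq^2$ followed by the integral Bockstein.

For $n=5,6,7$ the group $E^2_{n,1}\cong\mathbb Z_2^2$ has non-zero incoming and outgoing $d_2$. So $E^3_{n,1}=0$. Also $E^3_{7,0}=E^3_{4,2}=E^2_{3,4}=0$. The group $E^3_{5,2}\cong\mathbb Z_2$ is detected by $c$, so $d_3$ maps it isomorphically onto $E^3_{2,4}$.

Nothing survives in total degree 7. In total degree 6 only $H_6(K)$ can survive. It is detected by $a^3$, because $Sq^1a^3\ne0$.

(b) We claim that $w_2:BSO_3\to K$ is surjective on $\Omega_8^{Spin}$. It is surjective on $E^2_{0,8}$, $E^2_{4,4}$ and $E^2_{6,2}$. For $BSO_3$ these terms consist of permanent cycles, since $H_3(BSO_3)=0$. As $E^3_{7,1}(K)=0$, it remains to consider $E^3_{8,0}(K)$, which has order 8.

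The 8-manifold $G_2/SO_4$ has mod 2 cohomology
$$\mathbb Z_2[w_2,w_3]/(w_2^3+w_3^2,\ w_2^2w_3),$$
where $w_2,w_3$ are the classes of an $SO_3$-bundle [BH58, §17]. It is spin, because $Sq^2(w_3^2)=0$. Since $w_2^4\ne0$, the number $\mathfrak P(\mathfrak P(w_2))\in\mathbb Z_8$ is odd. So its fundamental class generates $E^3_{8,0}(K)$, and the claim follows.

Thus we may assume that $z=w_2(\xi)$ for an $SO_3$-bundle $\xi$ over $Q$. Then $\mathfrak P(z)\equiv p_1(\xi)\pmod4$. Part (b) follows because
$$\frac{p_1(\xi)^2-p\,p_1(\xi)}{12}=\langle\widehat A\,(\operatorname{ch}\xi_{\mathbb C}-3),[Q]\rangle$$
is an integer.

(c) We have $\Omega_q^{Pin^-}=\mathbb Z_2,\mathbb Z_2,\mathbb Z_8,0,0,0$ for $q\le5$, and $\Omega_q^{Spin}\to\Omega_q^{Pin^-}$ is injective for $q=1,2$ [KT90]. So $d_2$ from rows 0 and 1 is dual to $Sq^2$, followed in row 1 by the inclusion $\mathbb Z_2\to\mathbb Z_8$. These differentials kill $E^2_{4,1}$ and $E^2_{3,2}$.

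Hence $\Omega_5^{Pin^-}(K)$ injects into the kernel of $c$ on $H_5(K;\mathbb Z_2)$, and so is detected by $ab+c$. The Bockstein of $\mathfrak P(a)$ for $\mathbb Z_2\to\mathbb Z_8\to\mathbb Z_4$ is non-zero and is annihilated by $Sq^1$. So it equals $ab+c$. This Bockstein vanishes on reductions of integral classes. ∎
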